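\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Ccc}{\mathbb{C}}
\newcommand{\Qqq}{\mathbb{Q}}
\newcommand{\Rrr}{\mathbb{R}}
\newcommand{\Zzz}{\mathbb{Z}}
\newcommand{\Ssss}{\mathfrak{S}}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Pb}{\overline{\Pi}}
\DeclareMathOperator{\lk}{lk}

\newenvironment{proof}{\noindent {\bf Proof:}}
                      {\hfill$\Box$\vspace{\baselineskip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Torsion in Orbit Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bj\"orner's 1994 conjecture that the complement of an orbit arrangement
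has torsion-free cohomology is disproved. The arrangement of the partition
$(9,8,7,6,5,5,4,3,2,1)$ has $3$-torsion. More generally, every finite
simplicial complex is shown to be, after suspension, a homotopy retract
of the proper part of the intersection lattice of an orbit arrangement.
This behavior is typical. Given a finite abelian group, for all but a
fraction $e^{-\varepsilon\sqrt{n}}$ of the partitions of $n$ the group is a
direct summand of the homology of the lattice and of the cohomology of the
real and complex complements. The proof uses permutations with a prescribed
descent set to carry homology from a bin packing problem into the lattice.
Analogous results are obtained for Dowling arrangements and for strata of
real-rooted polynomials.
\end{abstract}

\section{Introduction}
\label{section_introduction}

To a partition $\lambda$ of the integer $n$ Bj\"orner~\cite{Bjorner}
associated the {\em orbit arrangement} $\mathcal{A}_{\lambda}$.
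Its subspaces are obtained by dividing the $n$ coordinates into blocks of
sizes $\lambda_1, \lambda_2, \ldots$ and requiring the coordinates in each
block to be equal. He conjectured that the complement of an orbit arrangement
always has torsion-free cohomology~\cite[Conjecture~13.3.2]{Bjorner}.
By the Goresky--MacPherson formula this is a statement about the
intersection lattice $\Pi_{\lambda}$, a poset of set partitions with
restricted block sizes.

The conjecture holds in the classical cases. Hook shapes give the $k$-equal
arrangements, whose homology was found by Bj\"orner and
Welker~\cite{Bjorner_Welker} and whose lattices were shelled by Bj\"orner and
Wachs~\cite{Bjorner_Wachs}. Rectangular shapes give the $r$-divisible
partition lattice, studied by Stanley~\cite{Stanley}, by Calderbank, Hanlon
and Robinson~\cite{Calderbank_Hanlon_Robinson} and by Wachs~\cite{Wachs}.
Kozlov~\cite{Kozlov_orbit} proved the conjecture for a large class of
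partitions by showing that their lattices are shellable. He also found
partitions whose lattices are not shellable. We know of no earlier
example with torsion.

Our approach comes from the work of Ehrenborg and Readdy on exponential
Dowling structures~\cite{Ehrenborg_Readdy_Dowling}. They restrict a
partition poset by the types of its elements and treat the block containing
the largest element as a zero block. For the extended $r$-divisible
partition lattice they find that the homology is counted by the permutations
that fix the largest element and have a given descent set. This connection
was widened to other restrictions on the block sizes by the same
authors~\cite{Ehrenborg_Readdy_restricted} and by Ehrenborg and
Jung~\cite{Ehrenborg_Jung}. Ehrenborg and Hedmark~\cite{Ehrenborg_Hedmark}
brought it to a general form, in which each descent class contributes the
homology of a link in a complex of compositions. For a related treatment of
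real arrangements, see Peeva, Reiner and Welker~\cite{Peeva_Reiner_Welker}.

In this paper we show that for orbit arrangements these links can be
arbitrarily complicated. As a consequence, Bj\"orner's conjecture fails for
almost all partitions.

Section~\ref{section_lattice} reviews the lattice $\Pi_{\lambda}$.
In Section~\ref{section_permutations} we derive the decomposition of its
homology by descent sets, with integer coefficients.
In Section~\ref{section_chessboard} we find a chessboard complex inside a
link. This gives explicit counterexamples, one of them with $n = 50$.
See Example~\ref{example_fifty}.

The main construction is in Section~\ref{section_links}. Given a finite
simplicial complex $K$, we build a bin packing problem having one solution
for each vertex of $K$, such that the solutions overlap according to the
faces of $K$. See Theorem~\ref{theorem_universal}.
In Section~\ref{section_typical} we prove that a random partition contains a
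scaled copy of this packing problem which does not interact with the
remaining parts. Hence any prescribed torsion occurs for almost all
$\lambda$. See Theorem~\ref{theorem_typical} and
Corollary~\ref{corollary_torsion}.
In Section~\ref{section_polynomials} the construction is applied to
real-rooted polynomials with given root multiplicities.

The last section lists some questions that remain open.

\section{The lattice of an orbit arrangement}
\label{section_lattice}

We write $[n] = \{1, \ldots, n\}$. All homology and cohomology has integer
coefficients, and a poset is viewed as a space via its order complex.
The complex $\{\emptyset\}$ has reduced homology $\Zzz$ in degree $-1$.
A space $K$ is a {\em homotopy retract} of a space $X$ if there are maps
$K \rightarrow X \rightarrow K$ whose composition is homotopic to the
identity. In this case $\Ht_j(K)$ is a direct summand of $\Ht_j(X)$ for
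all~$j$.

We use two standard facts of Quillen~\cite{Quillen}. First, two
order-preserving maps $f$ and $g$ satisfying $f(x) \leq g(x)$ for all $x$ are
homotopic. Second, an order-preserving or order-reversing map
$f : P \rightarrow Q$ is a homotopy equivalence if the fiber
$f^{-1}(Q_{\geq y})$ is contractible for every $y$ in $Q$.

Let $\Pi_n$ be the lattice of partitions of the set $[n]$, ordered by
refinement. The {\em type} of $\pi \in \Pi_n$ is the integer partition formed
by its block sizes. Let $U_{\pi}$ be the subspace of $\Rrr^n$, or of
$\Ccc^n$, on which $z_i = z_j$ whenever $i$ and $j$ are in the same block of
$\pi$. Throughout, $\lambda$ is a partition of $n$ having some part greater
than $1$.

\begin{definition}
The {\em orbit arrangement} $\mathcal{A}_{\lambda}$ consists of the subspaces
$U_{\pi}$ where $\pi$ has type $\lambda$. The complement of their union is
denoted by $M_{\lambda}^{\Rrr}$, respectively $M_{\lambda}^{\Ccc}$.
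\end{definition}

The intersection lattice $\Pi_{\lambda}$ consists of all joins of partitions
of type $\lambda$, together with a minimal element $\hz$. Its maximal element
$\ho$ is the partition with one block. Let
$\Pb_{\lambda} = \Pi_{\lambda} - \{\hz,\ho\}$ be the proper part.

\begin{theorem}[Goresky--MacPherson~\cite{Goresky_MacPherson}]
Let $M$ be the complement of a finite arrangement of proper linear subspaces
of a real vector space, and let $L$ be the intersection lattice, ordered by
reverse inclusion. Then
$$ \Ht^{i}(M) \cong \bigoplus_{x \in L - \{\hz\}}
   \Ht_{\operatorname{codim}(x)-2-i}\big((\hz,x)\big) . $$
\label{theorem_GM}
\end{theorem}

The term $x = \ho$ gives the following.

\begin{corollary}
The group $\Ht_j(\Pb_{\lambda})$ is a direct summand of
$\Ht^{n-3-j}(M_{\lambda}^{\Rrr})$ and of $\Ht^{2n-4-j}(M_{\lambda}^{\Ccc})$.
\label{corollary_GM}
\end{corollary}

Let $F_{\lambda}$ be the filter of $\Pi_n$ generated by the partitions of
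type $\lambda$.

\begin{lemma}
The posets $\Pb_{\lambda}$ and $F_{\lambda} - \{\ho\}$ are homotopy equivalent.
\label{lemma_filter}
\end{lemma}
\begin{proof}
For $\pi \in F_{\lambda} - \{\ho\}$ let $g(\pi)$ be the join of the partitions
of type $\lambda$ that refine~$\pi$. The map $g$ is order-preserving, takes
values in $\Pb_{\lambda}$, fixes $\Pb_{\lambda}$ pointwise and satisfies
$g(\pi) \leq \pi$. Thus it is a homotopy inverse of the inclusion.
\end{proof}

\section{Permutations and the composition complex}
\label{section_permutations}

A subset $T = \{t_1 < \cdots < t_k\}$ of $[n-1]$ corresponds to the
composition $c(T) = (t_1, t_2 - t_1, \ldots, n - t_k)$ of $n$. We call the
elements of $T$ {\em cuts} and the entries of a composition {\em bins}.

\begin{definition}
A {\em packing} of $\lambda$ into the composition $(c_1, \ldots, c_m)$ is an
assignment of each part of $\lambda$ to a bin such that the parts in the
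$i$th bin have sum $c_i$. The {\em composition complex} $\Delta_{\lambda}$
consists of the sets $T \subseteq [n-1]$ such that $\lambda$ has a packing
into $c(T)$.
\end{definition}

Removing a cut merges two bins, so $\Delta_{\lambda}$ is a simplicial complex.
Observe that a set partition lies in $F_{\lambda}$ if and only if $\lambda$
has a packing into its block sizes, listed in any order. The link of a face
$D$ is
$$ \lk_{\lambda}(D) = \{ T \: : \: T \cap D = \emptyset
   \mbox{ and } T \cup D \in \Delta_{\lambda} \} . $$

Let $\Gamma_{\lambda}$ be the simplicial complex whose faces are the chains
$X_1 \subset \cdots \subset X_k$ of non-empty subsets of $[n-1]$ such that
the {\em size set} $\{|X_1|, \ldots, |X_k|\}$ belongs to $\Delta_{\lambda}$.
The next lemma follows~\cite{Ehrenborg_Hedmark, Ehrenborg_Jung}. In its proof
the block containing $n$ plays the role of the zero block.

\begin{lemma}
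The complex $\Gamma_{\lambda}$ is homotopy equivalent to $\Pb_{\lambda}$.
\label{lemma_Gamma}
\end{lemma}
\begin{proof}
Send a non-empty face $X_1 \subset \cdots \subset X_k$ to the partition with
blocks $X_1$, $X_2 - X_1, \ldots, [n] - X_k$. This is an order-reversing map
from the face poset of $\Gamma_{\lambda}$ to $F_{\lambda} - \{\ho\}$.
Fix $\pi \in F_{\lambda} - \{\ho\}$. The image of a chain is greater than or
equal to $\pi$ exactly when each $X_i$ is a union of blocks of $\pi$ not
containing $n$. Since $F_{\lambda}$ is a filter, every chain of such unions
is a face. These faces form a cone, whose apex is the union of all the blocks
not containing~$n$. Hence the fibers are contractible, and
Lemma~\ref{lemma_filter} completes the proof.
\end{proof}

For $D \subseteq [n-1]$ let $\beta(D)$ be the number of permutations in
$\Ssss_{n-1}$ with descent set $D$. Equivalently, it counts the permutations
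in $\Ssss_n$ with descent set $D$ that fix $n$. Note that $\beta(D) \geq 1$
if and only if $n-1 \not\in D$.

The following decomposition is due to Ehrenborg and
Hedmark~\cite{Ehrenborg_Hedmark}, who also describe the action of
$\Ssss_{n-1}$. Since integer coefficients are essential here, we include a
proof. It uses the alternating sums of Solomon~\cite{Solomon} and
Davis~\cite{Davis}. Let $s_i$ be the transposition $(i,i+1)$, and for
$D \subseteq [n-2]$ let $W_D$ be the subgroup of $\Ssss_{n-1}$ generated by
the $s_i$ with $i \in D$.

\begin{theorem}
The homology of $\Pb_{\lambda}$ is given by
$$ \Ht_j(\Pb_{\lambda}) \cong \bigoplus_{D \in \Delta_{\lambda}}
   \Ht_{j-|D|}\big(\lk_{\lambda}(D)\big)^{\oplus \beta(D)} . $$
\label{theorem_descents}
\end{theorem}
\begin{proof}
For $\sigma \in \Ssss_{n-1}$ and $T \in \Delta_{\lambda}$ let $[\sigma,T]$ be
the face of $\Gamma_{\lambda}$ consisting of the sets
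$\{\sigma(1), \ldots, \sigma(t)\}$ for $t \in T$, oriented by increasing size.
Each face with size set $T$ equals $[\sigma,T]$ for exactly one permutation
$\sigma$ whose descent set is contained in~$T$. Among all permutations
representing the face, this one has the fewest inversions.

Let $\sigma$ have descent set $D$. Then
$$ \alpha_{\sigma}(T) = \sum_{\tau \in W_D}
   \operatorname{sign}(\tau) \cdot [\sigma\tau, T] $$
defines a map from the augmented chain complex of $\Delta_{\lambda}$ to that
of $\Gamma_{\lambda}$. If there is an element $i \in D - T$ then
$[\sigma\tau s_i,T] = [\sigma\tau,T]$, and so $\alpha_{\sigma}(T) = 0$.
Thus $\alpha_{\sigma}$ factors through the quotient complex $C_{\sigma}$
spanned by the faces containing $D$. This quotient is zero if
$D \not\in \Delta_{\lambda}$. Otherwise it is isomorphic to the augmented
chain complex of $\lk_{\lambda}(D)$, shifted by $|D|$.

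The permutation $\sigma$ has more inversions than any other element of the
coset $\sigma W_D$. Hence for $T \supseteq D$ the chain $\alpha_{\sigma}(T)$
is $[\sigma,T]$ plus an integer combination of faces $[\sigma',T]$, where
$\sigma'$ has descent set contained in $T$ and fewer inversions than $\sigma$.
So the map from $\bigoplus_{\sigma} C_{\sigma}$ to the chain complex of
$\Gamma_{\lambda}$ is unitriangular, and therefore an isomorphism. Now apply
Lemma~\ref{lemma_Gamma}.
\end{proof}

\begin{example}
{\rm
Let $\lambda$ have $m$ parts, all equal to $r \geq 2$. Then $\Delta_{\lambda}$
is the simplex on the set $D = \{r, 2r, \ldots, (m-1)r\}$, and only the link
of $D$ itself has homology. We recover the fact that the homology of the
$r$-divisible partition lattice is free of rank $\beta(D)$ and lies in degree
$m-2$.
}
\label{example_divisible}
\end{example}

We will also use a version for spaces.

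\begin{proposition}
Let $D$ be a non-empty face of $\Delta_{\lambda}$ with $n-1 \not\in D$. Assume
that the non-empty complex $K$ is a homotopy retract of $\lk_{\lambda}(D)$.
Then the $|D|$-fold suspension of $K$ is a homotopy retract of
$\Pb_{\lambda}$.
\label{proposition_retract}
\end{proposition}
\begin{proof}
The faces $[\tau,T]$ with $\tau \in W_D$ and $T \subseteq D$ form the Coxeter
complex $C$ of $W_D$. It is a polytopal sphere of dimension $|D|-1$, and
$E = [\mathrm{id},D]$ is one of its facets. For $t \not\in D$ the vertex
$[\tau,\{t\}]$ does not depend on $\tau \in W_D$. Hence the faces $[\tau,T]$
with $\tau \in W_D$ and $T \cup D \in \Delta_{\lambda}$ form a copy of the
join $C * \lk_{\lambda}(D)$ in $\Gamma_{\lambda}$.

Let $Y$ be obtained from $\Delta_{\lambda}$ by collapsing the faces not
containing $D$ to a base point. Define a map $\Gamma_{\lambda} \rightarrow Y$
by taking size sets on the closed star of $E$ and sending everything else to
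the base point. This is continuous, since a face of the closed star that does
not contain $E$ has a size set that does not contain $D$. On
$C * \lk_{\lambda}(D)$ this map is the quotient by the contractible
subcomplex $(C - \{E\}) * \lk_{\lambda}(D)$, so there it is a homotopy
equivalence. Thus $C * \lk_{\lambda}(D)$, and with it $C * K$, is a homotopy
retract of $\Gamma_{\lambda}$.
\end{proof}

\section{Chessboard complexes}
\label{section_chessboard}

The {\em chessboard complex} $M_{5,5}$ has vertex set $[5] \times [5]$. Its
faces are the sets with at most one vertex in each row and each column.
Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c~\cite{BLVZ} found that it
has $3$-torsion. One has
\begin{equation}
   \Ht_2(M_{5,5}) \cong \Zzz/3\Zzz ;
\label{equation_chessboard}
\end{equation}
see Shareshian and Wachs~\cite{Shareshian_Wachs}. This fact is not used in
the later sections.

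\begin{theorem}
Let $\lambda$ have $\ell$ parts and let $r$ be an integer which is not a part
of~$\lambda$. Assume that ten of the parts form five pairs $\{a_j, r - a_j\}$,
where $a_1 < \cdots < a_5 \leq r/2$. Then $\Zzz/3\Zzz$ is a direct summand of
$\Ht_{\ell-4}(\Pb_{\lambda})$.
\label{theorem_chessboard}
\end{theorem}
\begin{proof}
Let $c(D)$ be the composition that lists the other $\ell - 10$ parts and ends
with five bins of size $r$. Then $|D| = \ell - 6$ and $n-1 \not\in D$. In a
packing into $c(D)$ each bin of size $r$ receives at least two parts and every
other bin at least one. This accounts for all $\ell$ parts, so equality holds
throughout. Hence the last five bins receive the five given pairs, and they
may do so in any order.

It follows that a vertex of $\lk_{\lambda}(D)$ is a cut in the $i$th bin of
size $r$, at distance $a_j$ or $r - a_j$ from its left end. Give this vertex
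the label $(i,j)$. A set of vertices is a face exactly when no two of them
have the same $i$ or the same $j$. So the cuts at the distances $a_j$ span a
copy of $M_{5,5}$, and the labeling is a simplicial retraction onto it. The
result follows from~(\ref{equation_chessboard}) and
Theorem~\ref{theorem_descents}.
\end{proof}

\begin{example}
{\rm
Let $\lambda = (9,8,7,6,5,5,4,3,2,1)$, so that $n = 50$ and $r = 10$. The group
$\Ht_6(\Pb_{\lambda})$ has a direct summand consisting of
$\beta(\{10,20,30,40\})$ copies of $\Zzz/3\Zzz$. By
Example~\ref{example_divisible} this multiplicity is the rank of the homology
of the $10$-divisible partition lattice on $50$ elements. By
Corollary~\ref{corollary_GM} the groups
$$ H^{41}(M_{\lambda}^{\Rrr}) \qquad \mbox{and} \qquad
   H^{90}(M_{\lambda}^{\Ccc}) $$
have $3$-torsion. Thus Bj\"orner's conjecture is false over both fields.
}
\label{example_fifty}
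\end{example}

Taking $r = k+1$ shows that every staircase $(k, k-1, \ldots, 1)$ with
$k \geq 10$ is a counterexample as well.

\section{Partitions with prescribed links}
\label{section_links}

Let $K$ be a finite simplicial complex with vertex set $V$, where
$N = |V| \geq 2$. Let $S_1, \ldots, S_p$ be its non-empty faces. Fix an integer
$$ m \geq \max(5, \, N+2, \, p) . $$
We construct a partition having one packing into $m$ bins for each vertex of
$K$. A part will be indexed by the list of bins that it occupies in these
packings.

Let $\Phi$ be the set of maps $f : V \rightarrow [m]$ such that every fiber
$f^{-1}(i)$ is a face of $K$, possibly the empty one. Note that $\Phi$
contains all injections. Set
$$ \Phi_{v,i} = \{ f \in \Phi \: : \: f(v) = i \} . $$
Write $\chi_A$ for the indicator function of a subset $A$ of $\Phi$, and
$\chi_{v,i}$ for that of $\Phi_{v,i}$. Let $\delta_i$ be the indicator function
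of the element $i$ in $[m]$. Let $R$ be the subspace of $\Qqq^{\Phi}$ spanned
by the differences $\chi_{u,i} - \chi_{v,i}$. In other words, $R$ consists of
the functions
\begin{equation}
   f \longmapsto \sum_{v \in V} g_v(f(v)) ,
\label{equation_additive}
\end{equation}
where the functions $g_v : [m] \rightarrow \Qqq$ satisfy $\sum_v g_v = 0$.
For a function $w$ on $\Phi$ let $w(A) = \sum_{f \in A} w(f)$.

\begin{lemma}
There is a function $w$ from $\Phi$ to the positive integers such that
$\max w < 2 \cdot \min w$ and such that for all subsets $A$ and $B$ of $\Phi$,
\begin{equation}
   w(A) = w(B) \quad \Longleftrightarrow \quad \chi_A - \chi_B \in R .
\label{equation_generic}
\end{equation}
\label{lemma_weights}
\end{lemma}
\begin{proof}
The set $\Phi$ is invariant under permutations of $[m]$, so
$|\Phi_{v,i}| = |\Phi|/m$ for all $v$ and $i$. Hence the constant functions
lie in the orthogonal complement $R^{\perp}$. The functions in $R^{\perp}$
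with all values strictly between $1$ and $2$ therefore form a non-empty open
subset of $R^{\perp}$. Each of the finitely many differences
$\chi_A - \chi_B$ not in $R$ is orthogonal only to a proper subspace of
$R^{\perp}$. Choose a rational point of the open set outside these subspaces
and clear denominators.
\end{proof}

Fix such a function $w$. Let $\nu$ be the partition with one part $w(f)$ for
each $f \in \Phi$. By~(\ref{equation_generic}) the number
$c_i = w(\Phi_{v,i})$ does not depend on $v$. Let $c = (c_1, \ldots, c_m)$.
For each vertex $v$ we obtain a packing $P_v$ of $\nu$ into $c$ by placing the
part indexed by $f$ in the bin $f(v)$.

We first show that there are no other packings. The argument is an elementary
relative of the description of Boolean functions of degree one on the
symmetric group by Ellis, Friedgut and Pilpel~\cite{Ellis_Friedgut_Pilpel}.

\begin{lemma}
If $w(A) = c_i$ then $A = \Phi_{v,i}$ for some vertex $v$. Every packing of
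$\nu$ into $c$ is one of the packings $P_v$.
\label{lemma_packings}
\end{lemma}
\begin{proof}
By~(\ref{equation_generic}) the function $\chi_A$ has the
form~(\ref{equation_additive}) with $\sum_v g_v = \delta_i$. Let $G_v$ be the
graph on $[m]$ in which $j$ and $j'$ are adjacent when $g_v(j) \neq g_v(j')$.

We claim that for $u \neq v$ every edge of $G_u$ meets every edge of $G_v$.
Suppose that $\{j,j'\}$ and $\{k,k'\}$ are disjoint edges of $G_u$ and $G_v$,
respectively. Since $m - 4 \geq N - 2$, there are four injections that agree
outside $\{u,v\}$, send $u$ to $j$ or $j'$, and send $v$ to $k$ or $k'$. On
these $\chi_A$ takes values $y$, $y+a$, $y+b$ and $y+a+b$, where $a$ and $b$
are non-zero. Such numbers cannot all lie in $\{0,1\}$, which proves the claim.

Some $g_v$ is non-constant, since $\delta_i$ is. Suppose that there is a second
non-constant function. An element $k$ of a smallest level set of $g_v$ has
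degree at least $m/2 > 2$ in $G_v$. An edge that meets three different edges
at $k$ must contain $k$. Hence for every $u \neq v$ the function $g_u$ is
constant on $[m] - \{k\}$. If $g_u$ is non-constant then $k$ has degree $m-1$
in $G_u$, so by the same reasoning $g_v$ is constant on $[m] - \{k\}$.
We may thus write $g_u = b_u + e_u \cdot \delta_k$ for all $u \in V$. The
equation $\sum_u g_u = \delta_i$ gives $\sum_u b_u = 0$, $k = i$ and
$\sum_u e_u = 1$. Evaluating $\chi_A$ at an injection that sends $u$ to $i$
shows that $e_u \in \{0,1\}$. So only one $e_u$ is non-zero, a contradiction.

Therefore $g_u$ is constant for all $u \neq v$, and
$\chi_A(f) = \sum_u g_u(f(v)) = \delta_i(f(v))$. That is, $A = \Phi_{v,i}$.

In a packing the $i$th bin thus receives a set $\Phi_{v_i,i}$. If
$v_i \neq v_j$ then an injection sending $v_i$ to $i$ and $v_j$ to $j$ would
be placed in two bins. Hence all the vertices $v_i$ are equal.
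\end{proof}

Next we show that packings which allow a common cut form a face of $K$.

\begin{lemma}
Let $S$ be a non-empty subset of $V$, let $i \in [m]$ and let $0 < a < c_i$.
Assume that for each $v \in S$ there is a set $A_v \subseteq \Phi_{v,i}$ with
$w(A_v) = a$. Then $S$ is a face of $K$.
\label{lemma_common_cut}
\end{lemma}
\begin{proof}
Fix $v \in S$ and an injection $f_0 \in \Phi_{v,i}$. We may assume that
$f_0 \not\in A_v$, by replacing every $A_u$ with $\Phi_{u,i} - A_u$ and $a$
with $c_i - a$ if necessary.

Let $u \in S - \{v\}$. The function $h = \chi_{A_v} - \chi_{A_u}$ lies in $R$,
so it has the form~(\ref{equation_additive}) with $\sum_x g_x = 0$. It
vanishes on the injections that omit the value $i$. Since $m - 3 \geq N - 1$,
for any vertex $x$ and any two values $j$ and $j'$ other than $i$ there are
two such injections that agree outside $x$ and send $x$ to $j$ and $j'$.
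Hence $g_x = b_x + e_x \cdot \delta_i$, where $\sum_x b_x = \sum_x e_x = 0$,
and so
$$ h = \sum_{x \in V} e_x \cdot \chi_{x,i} . $$
For $x \neq u,v$ an injection sending $x$ to $i$ lies in neither $A_u$ nor
$A_v$, which gives $e_x = 0$. Also $e_v = h(f_0) = 0$. It follows that
$e_u = 0$, and thus $A_u = A_v$.

The set $A_v$ is non-empty since $a > 0$. Any $f \in A_v$ now satisfies
$S \subseteq f^{-1}(i)$, and this fiber is a face of $K$.
\end{proof}

Let $d_i = c_1 + \cdots + c_i$, with $d_0 = 0$, and let
$D = \{d_1, \ldots, d_{m-1}\}$, so that $c(D) = c$.

\begin{theorem}
The complex $K$ is a homotopy retract of $\lk_{\nu}(D)$. Consequently, the
$(m-1)$-fold suspension of $K$ is a homotopy retract of $\Pb_{\nu}$.
\label{theorem_universal}
\end{theorem}
\begin{proof}
For a non-empty face $T$ of the link, let $\rho(T)$ be the set of vertices $v$
such that some packing of $\nu$ into $c(D \cup T)$ becomes $P_v$ when the cuts
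in $T$ are removed. This set is non-empty by Lemma~\ref{lemma_packings}. Choose
a cut $d_{i-1} + a$ in $T$, where $0 < a < c_i$. For each $v \in \rho(T)$ the
parts placed between $d_{i-1}$ and this cut form a subset of $\Phi_{v,i}$ of
weight $a$. By Lemma~\ref{lemma_common_cut} the set $\rho(T)$ is a face of $K$.
Thus $\rho$ is an order-reversing map from the face poset of the link to that
of $K$.

For $1 \leq i \leq p$ choose a map $f_i$ which sends $S_i$ to $i$ and sends the
remaining vertices injectively into $[m] - \{i\}$. Then $f_i \in \Phi$. Let
$t_i = d_{i-1} + w(f_i)$. Every set $\Phi_{v,i}$ has more than one element,
since $N \geq 2$, and so $d_{i-1} < t_i < d_i$. For a non-empty face $S$ of $K$
define the non-empty set
\begin{equation}
   \iota(S) = \{ t_i \: : \: S_i \supseteq S \} .
\label{equation_iota}
\end{equation}
Let $v \in S$. The packing $P_v$ places $f_i$ in the $i$th bin whenever
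$S_i \supseteq S$. Splitting off these parts gives a packing into
$c(D \cup \iota(S))$. Hence $\iota(S)$ is a face of the link and
$v \in \rho(\iota(S))$.

So $\iota$ is an order-reversing map with $\rho(\iota(S)) \supseteq S$ for all
$S$, and $\rho \circ \iota$ is homotopic to the identity. Since $c_m \geq 2$,
the second statement follows from Proposition~\ref{proposition_retract}.
\end{proof}

\section{Typical partitions}
\label{section_typical}

We first give a condition under which adding parts does not change a link.

\begin{lemma}
Let $\nu$ be a partition and let $D$ be a face of $\Delta_{\nu}$ with
$c(D) = (c_1, \ldots, c_m)$. Let $\lambda$ be obtained from $\nu$ by adding
parts $\mu_1, \ldots, \mu_k$, none of which is a sum of two or more parts of
$\nu$. Let $c(D') = (\mu_1, \ldots, \mu_k, c_1, \ldots, c_m)$. Then
$\lk_{\lambda}(D')$ is isomorphic to $\lk_{\nu}(D)$.
\label{lemma_adding}
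\end{lemma}
\begin{proof}
We claim that in a packing of $\lambda$ into $c(D')$ each of the first $k$
bins receives a single part. If not, choose among these a bin of smallest size
$\mu_j$ that receives two or more parts. All of these parts are less than
$\mu_j$. For $a < \mu_j$, each bin of size $a$ among the first $k$ receives one
part equal to $a$, and this uses as many copies of $a$ as were added to $\nu$.
Hence the parts in the chosen bin form a submultiset of $\nu$, contrary to the
assumption on $\mu_j$.

Thus a face of $\lk_{\lambda}(D')$ has no cut inside the first $k$ bins, and
the parts left for the last $m$ bins always form the partition $\nu$.
Translation by $\mu_1 + \cdots + \mu_k$ is the desired isomorphism.
\end{proof}

We use the following model of Fristedt~\cite{Fristedt}. Let
$q = e^{-\pi/\sqrt{6n}}$. Choose a random partition by letting the
multiplicities of $1, 2, \ldots$ be independent, where the part $j$ occurs at
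least $k$ times with probability $q^{jk}$. Conditioned on having sum $n$, this
partition is uniformly distributed. Moreover, the probability that the sum is
$n$ is asymptotic to $(96 n^3)^{-1/4}$.

\begin{theorem}
Let $K$ be a non-empty finite simplicial complex. There is a constant
$\varepsilon > 0$ such that the following holds for all large $n$. For all but
a fraction at most $e^{-\varepsilon\sqrt{n}}$ of the partitions $\lambda$ of
$n$, an iterated suspension of $K$ is a homotopy retract of $\Pb_{\lambda}$.
\label{theorem_typical}
\end{theorem}
\begin{proof}
If $K$ is a point, replace it by an edge. Let $\nu$ be the partition
constructed in Section~\ref{section_links} and let $n_0$ be its sum. Let $J$ be
the set of sums of two or more parts of $\nu$. By the inequality in
Lemma~\ref{lemma_weights}, no element of $J$ is a part of $\nu$. For a positive
integer $t$ let $t\nu$ be obtained by multiplying each part by $t$. Clearly
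$\Delta_{t\nu}$ is isomorphic to $\Delta_{\nu}$.

Call $\lambda$ {\em $t$-good} if it contains $t\nu$ as a submultiset and has no
part $t \cdot a$ with $a \in J$. In this case Theorem~\ref{theorem_universal}
and Lemma~\ref{lemma_adding} give a face $D'$ of $\Delta_{\lambda}$ whose link
has $K$ as a homotopy retract. The last bin of $c(D')$ has size
$t \cdot c_m \geq 2$, so Proposition~\ref{proposition_retract} applies. It
remains to bound the fraction of partitions that are $t$-good for no $t$.

Consider the integers $t$ with $\sqrt{n} \leq t < (1 + 1/n_0) \cdot \sqrt{n}$.
There are at least $\sqrt{n}/n_0 - 1$ of them, and each satisfies
$e^{-2\pi/\sqrt{6}} \leq q^t \leq e^{-\pi/\sqrt{6}}$. In Fristedt's model the
probability of being $t$-good is
$$ q^{t n_0} \cdot \prod_{a \in J} \left(1 - q^{t a}\right) \geq \gamma , $$
where $\gamma > 0$ depends only on $\nu$. This event is determined by the
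multiplicities of the parts $t \cdot a$ for $1 \leq a \leq n_0$. Since
$a \sqrt{n} \leq t \cdot a < (a+1) \sqrt{n}$, the product $t \cdot a$
determines $a$ and $t$. Hence the events for different $t$ are independent.
Conditioning on the sum being $n$, the fraction in question is at most
$$ (1-\gamma)^{\sqrt{n}/n_0 - 1} \cdot O(n^{3/4}) , $$
which proves the theorem.
\end{proof}

Every finite abelian group is the first homology group of a finite simplicial
complex. Together with Corollary~\ref{corollary_GM} this gives our main result.

\begin{corollary}
Let $A$ be a finite abelian group. There is a constant $\varepsilon > 0$ such
that for large $n$ and all but a fraction at most $e^{-\varepsilon\sqrt{n}}$ of
the partitions $\lambda$ of $n$, the group $A$ is a direct summand of a
homology group of $\Pb_{\lambda}$, of a cohomology group of
$M_{\lambda}^{\Rrr}$ and of a cohomology group of $M_{\lambda}^{\Ccc}$.
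\label{corollary_torsion}
\end{corollary}

A shellable complex, pure or not, is homotopy equivalent to a wedge of
spheres~\cite{Bjorner_Wachs}. Hence the failure of shellability discovered by
Kozlov is also typical.

\begin{corollary}
The fraction of partitions $\lambda$ of $n$ for which $\Pb_{\lambda}$ is
shellable, or merely homotopy equivalent to a wedge of spheres, tends to $0$
as $n \rightarrow \infty$.
\end{corollary}

The same torsion occurs in the Dowling setting. Let $s \geq 1$ and $b \geq 0$.
The wreath product $\Zzz_s \wr \Ssss_{n+b}$ acts on $\Ccc^{n+b}$ by permuting
the coordinates and multiplying them by $s$th roots of unity. Let
$\mathcal{A}^{s}_{b;\lambda}$ be the orbit of the subspace
$U_{\pi} \times \{0\}$, where $\pi$ has type $\lambda$. Here $b$ is the size
of the zero block.

\begin{proposition}
For all $s$ and $b$, every reduced homology group of $\Pb_{\lambda}$ is a
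direct summand of a cohomology group of the complement of
$\mathcal{A}^{s}_{b;\lambda}$. For $s = 2$ this also holds for the
corresponding real arrangement of type $B$.
\end{proposition}
\begin{proof}
Let $x$ be the line $U_{\ho} \times \{0\}$, and consider a member of the
arrangement containing~$x$. Exactly $b$ coordinates vanish on it identically,
and they must be the last $b$. Each of its equations $z_i = \zeta \cdot z_j$
with $i,j \leq n$ must have $\zeta = 1$. So the members containing $x$ are the
subspaces $U_{\pi} \times \{0\}$ with $\pi$ of type $\lambda$. Hence $x$ lies
in the intersection lattice and $[\hz,x] \cong \Pi_{\lambda}$. Now apply
Theorem~\ref{theorem_GM}.
\end{proof}

\section{Real-rooted polynomials}
\label{section_polynomials}

Let $\mathcal{H}_{\lambda}$ be the space of polynomials
$\prod_i (z - x_i)^{\lambda_i}$, where the $x_i$ are real and not necessarily
distinct. These strata were studied by Shapiro and
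Welker~\cite{Shapiro_Welker} and by Kozlov~\cite{Kozlov_hyperbolic}. Recording
the smallest root and the $n-1$ gaps between consecutive roots identifies
$\mathcal{H}_{\lambda}$ with the product of a line and the open cone over
$\Delta_{\lambda}$. Thus its one-point compactification is the double
suspension of $\Delta_{\lambda}$; see~\cite{Shapiro_Welker}. We now show that
arbitrary torsion occurs in this complex itself, and not only in its links.

\begin{theorem}
Let $K$, $m$ and $\nu$ be as in Section~\ref{section_links}. Then $\Ht_j(K)$ is
a direct summand of $\Ht_{j+m-1}(\Delta_{\nu})$. Hence every finite abelian
group is a direct summand of a homology group of the one-point
compactification of some stratum $\mathcal{H}_{\nu}$.
\end{theorem}
\begin{proof}
Let $B_n$ be the free abelian group on the compositions of $n$, graded by the
number of bins, with the boundary map
$$ \partial (a_1, \ldots, a_k) = \sum_{i=1}^{k-1} (-1)^i \cdot
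   (a_1, \ldots, a_i + a_{i+1}, \ldots, a_k) . $$
This is the weight $n$ part of the reduced bar complex of the commutative ring
$\Zzz[z]$. Let $n$ be the sum of $\nu$. There are chain maps
$$ B_{c_1} \otimes \cdots \otimes B_{c_m} \longrightarrow B_n
   \longrightarrow B_{c_1} \otimes \cdots \otimes B_{c_m} . $$
The first is the signed shuffle product; see~\cite[Chapter~X]{Mac_Lane}. The
second breaks a composition at the cuts in $D$ if it refines $c$, and is zero
otherwise. The faces of $\Delta_{\nu}$ span a subcomplex of $B_n$, which is
the augmented chain complex of $\Delta_{\nu}$ shifted by $2$. The faces of
$\lk_{\nu}(D)$ span a subcomplex of the tensor product, which is the augmented
chain complex of the link shifted by $m+1$. The existence of a packing does
not depend on the order of the bins, so both maps restrict to these
subcomplexes.

Let $K'$ be the subcomplex of the link generated by the faces $\iota(S)$
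in~(\ref{equation_iota}). We claim that the composition of the two maps fixes
every face $T$ of $K'$. Let $T \subseteq \iota(S)$ and $v \in S$. The bins of
$c(D \cup T)$ are filled by the sets $\{f_i\}$ and $\Phi_{v,i} - \{f_i\}$ for
$t_i \in T$, and by the sets $\Phi_{v,i}$ for the remaining $i$. A shuffle that
refines $c$ gives a packing into $c$ which keeps each of these sets together.
By Lemma~\ref{lemma_packings} this packing is some $P_u$. If $u \neq v$ then
the maps in $\Phi_{v,1} - \{f_1\}$ take at least $m-2$ values at $u$, so $P_u$
does not keep them together. Hence $u = v$, every set stays in its own bin, and
the shuffle is the concatenation. This proves the claim.

It follows that the map $\Ht_j(K') \rightarrow \Ht_j(\lk_{\nu}(D))$ induced by
inclusion factors through $\Ht_{j+m-1}(\Delta_{\nu})$. By the proof of
Theorem~\ref{theorem_universal} the identity of $\Ht_j(K)$ factors through
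this map, and the result follows.
\end{proof}

\section{Concluding remarks}
\label{section_concluding_remarks}

We do not claim that Example~\ref{example_fifty} is minimal. What is the
smallest $n$ for which an orbit arrangement has torsion? What is the smallest
possible number of parts?

Hooks and rectangles have at most two different part sizes, whereas
Example~\ref{example_fifty} has nine. Does Bj\"orner's conjecture hold for all
partitions with two or three different part sizes? Is there a fixed number of
part sizes that allows $p$-torsion for every prime $p$?

The partition in Section~\ref{section_links} is very large compared with the
complex $K$, and so the constant $\varepsilon$ in
Corollary~\ref{corollary_torsion} is very small. How fast does the largest
prime occurring as torsion grow for a typical partition of $n$?

Finally, we have only considered the additive structure of the cohomology. Can
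the freedom in the choice of $K$ be used to prescribe Massey products in the
real complement $M_{\lambda}^{\Rrr}$?

\newcommand{\journal}[6]{{\sc #1,} #2, {\it #3} {\bf #4} (#5), #6.}
\newcommand{\book}[4]{{\sc #1,} ``#2,'' #3, #4.}

\end{document}
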